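\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rem}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\val}{val}

\title{A short proof of the double ramification cycle relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14N35}
\keywords{Moduli of curves, tautological relations}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Clader and Janda that Pixton's class
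vanishes in the Chow ring of $\M_{g,n}$ in codimension greater than $g$. The
class is realized as the constant term of a polynomial whose large values are
rescaled pushforwards of total Chern classes of rank-$g$ vector bundles. One
argument covers all ramification data and all twists by the log canonical
bundle, and it does not use polynomiality in the ramification data.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_1,\ldots,a_n)$ be a tuple of integers with sum zero. The double
ramification cycle is a codimension-$g$ class on $\M_{g,n}$ that extends the
locus of smooth pointed curves on which the divisor $\sum a_i[p_i]$ is principal.
Over curves of compact type, it is the codimension-$g$ part of the exponential of
a theta divisor pulled back from the universal Jacobian \cite{Hain}, and the
higher parts of that exponential are zero \cite{GZ}.

Pixton extended the exponential to an explicit class $\Omega_{g,A}$ on all of
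$\M_{g,n}$, and more generally to a class $\Omega_{g,A,k}$ for each integer $k$,
with $\Omega_{g,A,0}=\Omega_{g,A}$. He conjectured that both properties persist.
Janda, Pandharipande, Pixton, and Zvonkine \cite{JPPZ} identified the
codimension-$g$ part of $\Omega_{g,A}$ with the double ramification cycle, and
Clader and Janda established the vanishing:

\begin{theorem}[{\cite[Theorems 1.2 and 5.4]{CJ}}]\label{main}
Let $g,n\geq 0$ with $2g-2+n>0$, and let $k,a_1,\ldots,a_n$ be integers with
$\sum a_i=k(2g-2+n)$. Then the codimension-$d$ part of
$\Omega_{g,A,k}\in A^*(\M_{g,n})$ is zero for every $d>g$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{main}.

The proof in \cite{CJ} compares Pixton's class with the Chern classes of
$-R\pi_*\cL$, where $\cL$ is a universal $r$th root. When exactly one $a_i$ is
negative, adding $r$ to that entry turns $-R\pi_*\cL$ into a vector bundle of
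rank $g$, and the vanishing follows. The case $n=0$ is handled separately, and all
remaining tuples are reached through the theorem that $\Omega_{g,A,k}$ is
polynomial in $A$ and $k$. Proofs of that theorem were later written down by
Pixton \cite{PixtonPoly} and by Spelier \cite{Spelier}. The argument also needs
Pixton's polynomiality in $r$, which is proved by Ehrhart theory in
\cite[Appendix]{JPPZ}.

Here we leave $A$ alone and move $k$ instead. Write $\chi=2g-2+n$, let $N$ be a
large integer, and consider roots
\begin{equation}\label{idea}
L^{\otimes N\chi}\cong\omega_{\log}^{\otimes(k-N)}\Big(-\sum_{i=1}^n a_i[p_i]\Big).
\end{equation}
Since $\omega_{\log}$ is ample, $L$ is negative on every component of every stable
curve, whatever the signs of the $a_i$. Its total degree is $-1$. Hence
$H^0(L)=0$, and the spaces $H^1(L)$ form a vector bundle of rank $g$. We show
that the rescaled pushforward of its total Chern class is eventually a polynomial
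in $N$. At $N=0$, the order of the root becomes $0$ and the twist returns to $k$,
and the value of the polynomial is $\Omega_{g,A,k}$. This proves the theorem.

The polynomiality in $N$ comes from a telescoping sum around a cycle of the dual
graph (Lemma~\ref{telescope}), which we prove from scratch. The only substantial
results that we quote are Chiodo's construction of the moduli space of roots and
his Grothendieck--Riemann--Roch formula \cite{Chiodo}, both of which are also used
in \cite{CJ}. Polynomiality in $A$, Ehrhart theory, cohomological field theories,
and the division into cases all drop out.

\begin{remark}
Theorem~\ref{main} has been extended to stable maps by Bae \cite{Bae} and to the
Picard stack in \cite[Theorem 8]{BHPSS}, where the vanishings of \cite{CJ,Bae} are
used as input. Finer information on the dependence on $r$ of the Chern classes of
$-R\pi_*\cL$ has been obtained through virtual localization \cite{FWY,CH}. We do
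not consider these extensions, nor the comparison with the $3$-spin relations that
occupies the second half of \cite{CJ}.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{prelim} recalls the definition of Pixton's class, and
Section~\ref{GRR} recalls Chiodo's formula. The proof itself is contained in
Section~\ref{sums}, which treats sums over weightings, and
Section~\ref{comparison}, which applies the result to the roots \eqref{idea}.

\subsection{Acknowledgments}
The strategy of deducing the relations from the rank of a bundle on a space of
roots belongs to Clader and Janda \cite{CJ}, who build on \cite{Clader} and credit
Zvonkine with the description of Pixton's class by roots. The comparison of
constant terms in Lemma~\ref{constant} is modeled on the one for a fixed twist in
\cite[Section 1]{JPPZ}. The absence of sections for negative twists is well known;
see \cite[Section 5.4]{CJ} and \cite[Section 2.2]{GLN}. Roots whose order is tied
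to the other parameters also appear in \cite{BLRS}.

We claim no novelty for the polynomiality statements of Section~\ref{sums}, which
are of the kind proved in \cite{JPPZ,PixtonPoly,Spelier}. In particular, Pixton
\cite{PixtonPoly} considers sums over translated ranges of weights, and Spelier
\cite{Spelier} runs an induction by shifting the weight on a nonseparating edge.
What is new, to our knowledge, is the use of the family \eqref{idea} and the short
proof of Lemma~\ref{telescope}.

\section{Preliminaries on Pixton's class}\label{prelim}

We work over $\mathbb{C}$, and Chow rings have rational coefficients. Fix $g,n,k$,
and $A$ as in Theorem~\ref{main}, and set $\chi=2g-2+n$. For an integer $m$, let
$\rem{m}_r\in\{0,\ldots,r-1\}$ be its remainder modulo $r$.

\subsection{Weightings}
Let $\Gamma$ be a stable graph of genus $g$ with $n$ legs, with vertex set $V$,
edge set $E$, first Betti number $h_1(\Gamma)$, and gluing map
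\[\iota_\Gamma\colon\M_\Gamma=\prod_{v\in V}\M_{g(v),\val(v)}\longrightarrow\M_{g,n}.\]
The integers $\chi_v=2g(v)-2+\val(v)$ are positive, and their sum is $\chi$.

Suppose that $r\geq1$ and $s$ are integers with $s\chi\equiv\sum a_i\pmod r$. An
\emph{$s$-weighting modulo $r$} assigns a weight in $\{0,\ldots,r-1\}$ to each leg
and half-edge so that, modulo $r$, the $i$th leg has weight $a_i$, the two weights
on an edge add up to $0$, and the weights at a vertex $v$ add up to $s\chi_v$.

Orient each edge $e=(h,h')$, and define $\partial\colon\Z^E\to\Z^V$ by
$\partial e=v(h)-v(h')$, where $v(h)$ is the vertex carrying $h$. A weighting $w$
is determined by the numbers $w_e=w(h)$, so the set of $s$-weightings modulo $r$ is
\begin{equation}\label{weightings}
W_{\Gamma,r,s}=\big\{w\in\{0,\ldots,r-1\}^E:\ \partial w\equiv b(s)\bmod r\big\},
\qquad b(s)_v=s\chi_v-\sum_{i\text{ at }v}a_i.
\end{equation}
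Note that $w(h)w(h')=w_e(r-w_e)$, also when $w_e=0$.

\subsection{Pixton's formula}
Introduce a variable $x_e$ for each edge, and set
\begin{equation}\label{P}
P_\Gamma(r,x)=\prod_{v}e^{-\frac12k^2\kappa_1(v)}\prod_{i=1}^n e^{\frac12a_i^2\psi_i}
\prod_{e=(h,h')}\frac{1-e^{-\frac12x_e(r-x_e)(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}}.
\end{equation}
This is a polynomial in $r$ and the $x_e$ with coefficients in $A^*(\M_\Gamma)$.
The class
\begin{equation}\label{Omega}
\Omega^r_{g,A,k}=\sum_\Gamma\frac{1}{|\Aut(\Gamma)|}\,\iota_{\Gamma*}
\bigg(r^{-h_1(\Gamma)}\sum_{w\in W_{\Gamma,r,k}}P_\Gamma(r,w)\bigg)
\end{equation}
is polynomial in $r$ for $r\gg0$, as Lemma~\ref{direction} will show again.
Pixton's class $\Omega_{g,A,k}$ is by definition the constant term of this
polynomial.

\section{Chiodo's formula for the total Chern class}\label{GRR}

Everything in this section is known. Let $r\geq1$ and $s$ be integers with
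$s\chi\equiv\sum a_i\pmod r$; there is no restriction on the signs or sizes of $s$
and the $a_i$. Let $\M^{s/r}_{g,A}$ be the stack of stable pointed curves, with a
balanced $\mu_r$-orbifold structure at each node, together with a root
\[L^{\otimes r}\cong\omega_{\log}^{\otimes s}\Big(-\sum_{i=1}^n a_i[p_i]\Big).\]
It is a smooth proper Deligne--Mumford stack, and the singular curves form a
normal crossings divisor in it \cite[Section 2]{Chiodo}. Write
$\phi\colon\M^{s/r}_{g,A}\to\M_{g,n}$ for the forgetful map, $\pi$ for the
universal curve, and $\cL$ for the universal root. The action of the stabilizers
of the nodes on $L$ defines an $s$-weighting modulo $r$ of the dual graph.

Chiodo's formula \cite[Theorem 1.1.1]{Chiodo} states that
\begin{multline}\label{chiodo}
\ch_m(R\pi_*\cL)=\frac{B_{m+1}(s/r)}{(m+1)!}\kappa_m
-\sum_{i=1}^n\frac{B_{m+1}(a_i/r)}{(m+1)!}\psi_i^m\\
+\frac r2\sum_{a=0}^{r-1}\frac{B_{m+1}(a/r)}{(m+1)!}\,
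j_{a*}\frac{\psi_h^m-(-\psi_{h'})^m}{\psi_h+\psi_{h'}}.
\end{multline}
Here $B_{m+1}$ is the Bernoulli polynomial, the source of $j_a$ parameterizes roots
with a chosen node $(h,h')$ whose first branch has weight $a$, and the $\kappa$ and
$\psi$ classes are those of the coarse curve.

We will use the rescaled total Chern class
\[C^{r,s}=\sum_{d\geq0}r^{2d-2g+1}\,\phi_*c_d(-R\pi_*\cL)\in A^*(\M_{g,n}).\]
For $m\geq1$, set
\[\beta_m(r,x)=\frac{(-1)^{m-1}}{m(m+1)}\,r^{2m}B_{m+1}(x/r).\]
Since $B_{m+1}$ is monic of degree $m+1$, this is a polynomial in $r$ and $x$, and
\begin{equation}\label{beta}
\beta_1(0,x)=\tfrac12x^2,\qquad\beta_m(0,x)=0\quad\text{for }m\geq2.
\end{equation}
Define a polynomial in $r$, $s$, and the $x_e$, with coefficients in
$A^*(\M_\Gamma)$, by
\begin{multline}\label{Q}
Q_\Gamma(r,s,x)=\prod_v e^{-\sum_m\beta_m(r,s)\kappa_m(v)}
\prod_{i=1}^n e^{\sum_m\beta_m(r,a_i)\psi_i^m}\\
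\cdot\prod_{e=(h,h')}
\frac{1-e^{\sum_m\beta_m(r,x_e)(\psi_h^m-(-\psi_{h'})^m)}}{\psi_h+\psi_{h'}}.
\end{multline}

\begin{proposition}[{\cite[Corollary 4]{JPPZ}; see also \cite[Section 2.1]{GLN}}]
\label{graphsum}
One has
\[C^{r,s}=\sum_\Gamma\frac{1}{|\Aut(\Gamma)|}\,\iota_{\Gamma*}
\bigg(r^{-h_1(\Gamma)}\sum_{w\in W_{\Gamma,r,s}}Q_\Gamma(r,s,w)\bigg).\]
\end{proposition}

This is simply the exponential of \eqref{chiodo}. We recall the computation for
completeness.

\begin{proof}
Substitute \eqref{chiodo} into the identity
\[\sum_d r^{2d}c_d(-R\pi_*\cL)=\exp\Big(\sum_{m\geq1}(-r^2)^m(m-1)!\,\ch_m(R\pi_*\cL)\Big).\]
The $\kappa$ and $\psi$ terms give the vertex and leg factors of \eqref{Q}. The
boundary terms give $\exp(j_*f)$, where $j$ is the map from the stack of roots with
a chosen node and
\[f=-r\sum_m\beta_m(r,w(h))\frac{\psi_h^m-(-\psi_{h'})^m}{\psi_h+\psi_{h'}},\]
an expression that is symmetric in the two branches. The normal bundle of $j$ has
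first Chern class $\nu=-(\psi_h+\psi_{h'})/r$. By the excess intersection formula,
$(j_*f)^p$ is a sum over the set partitions of $\{1,\ldots,p\}$, in which the blocks
are placed at distinct nodes and a block of size $t$ contributes $f^t\nu^{t-1}$.
Hence $\exp(j_*f)$ is a sum over sets of distinct nodes, each node contributing
$(e^{f\nu}-1)/\nu$. This is $r$ times the edge factor of \eqref{Q}.

Now sort the terms by the graph $\Gamma$ and weighting $w$ that the chosen nodes
determine. The corresponding stack of roots has degree
$r^{2g-h_1(\Gamma)}\cdot r^{-1}\cdot r^{-|E|}$ over $\M_\Gamma$. Indeed, the roots
with given weights form a torsor under the $r$-torsion of the generalized Jacobian,
each root has $r$ automorphisms, and each node contributes $r$ automorphisms of the
orbifold curve. Multiplying by $r^{|E|}$ from the edges and by $r^{1-2g}$ from the
definition of $C^{r,s}$ leaves $r^{-h_1(\Gamma)}$.
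\end{proof}

\section{Sums over weightings}\label{sums}

Let $G=(V,E)$ be a finite connected oriented graph, possibly with loops and
multiple edges. For $b\in\Z^V$ and $U\subset V$, write $b_U=\sum_{v\in U}b_v$. All
functions in this section are defined on the set of pairs
$(r,b)\in\Z_{>0}\times\Z^V$ such that $r$ divides $b_V$. For a polynomial
$F\in\Q[r,x_e:e\in E]$, define such a function by
\[S_G(F)(r,b)=r^{-h_1(G)}\sum_{\substack{w\in\{0,\ldots,r-1\}^E\\
\partial w\equiv b\bmod r}}F(r,w).\]
Let $\cR$ be the $\Q$-algebra of functions generated by $r$ and the remainders
$\rem{b_U+c}_r$, for $U\subset V$ and $c\in\Z$. It is preserved by the substitution
$b\mapsto b-\partial y$ for any fixed $y\in\Z^E$.

\begin{lemma}\label{telescope}
For every $F$, the function $S_G(F)$ lies in $\cR$.
\end{lemma}

\begin{proof}
We use induction on $h_1(G)$. If $G$ is a tree, the sum has exactly one term. It is
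given by $w_e=\rem{b_U}_r$, where $U$ is the vertex set of the component of
$G\setminus e$ from which $e$ starts. Thus $S_G(F)\in\cR$.

Otherwise, choose a cycle of $G$, and let $z\in\Z^E$ be the signed sum of its edges,
so that $z\neq0$ and $\partial z=0$. There is a polynomial $H$ with
\[F(r,x)=H(r,x+z)-H(r,x).\]
To find it, take linear coordinates on $\Q^E$ in which $z$ is the first basis
vector, and use $\binom tm=\binom{t+1}{m+1}-\binom t{m+1}$ in the first coordinate.
For $y\in\Z^E$, consider the sum of $H$ over a translated box:
\[T_y(r,b)=r^{-h_1(G)}\sum_{\substack{w\in y+\{0,\ldots,r-1\}^E\\
\partial w\equiv b\bmod r}}H(r,w).\]
Because $\partial z=0$, we have $S_G(F)=T_z-T_0$. One can walk from $0$ to $z$ by
adding or subtracting one edge of the cycle at a time. So it suffices to show that
$T_{y+e}-T_y\in\cR$ for every $y$ and every edge $e$ of the cycle.

Moving the box by $e$ adds the face $w_e=y_e+r$ and removes the face $w_e=y_e$. The
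congruence $\partial w\equiv b$ imposes the same condition on the other coordinates
in both faces. Therefore
\[(T_{y+e}-T_y)(r,b)=S_{G\setminus e}(H')(r,b-\partial y),\qquad
H'=\frac{H(r,x+y)|_{x_e=r}-H(r,x+y)|_{x_e=0}}{r},\]
where we have used that $G\setminus e$ is connected and
$h_1(G\setminus e)=h_1(G)-1$. The numerator of $H'$ is divisible by $r$, so $H'$ is
a polynomial, and the induction hypothesis applies.
\end{proof}

It follows that the value of $S_G(F)$ ``at $r=0$'' is independent of the line along
which one extrapolates:

\begin{lemma}\label{direction}
Let $b,u\in\Z^V$ and $q\in\Z_{>0}$, with $b_V=0$ and $q\mid u_V$. Then
\[N\longmapsto S_G(F)(Nq,\,b+Nu)\]
agrees with a polynomial for all sufficiently large integers $N$. The constant term
of this polynomial depends only on $G$, $b$, and $F|_{r=0}$. In particular, it does
not depend on $q$ or $u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{telescope}, there is an identity of functions
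\[S_G(F)=\Phi\big(r,\rem{b_{U_1}+c_1}_r,\ldots,\rem{b_{U_l}+c_l}_r\big)\]
for some polynomial $\Phi$. For any integers $m$ and $t$,
\[\rem{m+Nt}_{Nq}=m+N\Big(t-q\Big\lfloor\frac tq+\frac m{Nq}\Big\rfloor\Big).\]
The floor is monotone and bounded in $N$, hence eventually constant. So the
remainder is eventually a polynomial in $N$ with constant term $m$. Taking
$m=b_{U_j}+c_j$ and $t=u_{U_j}$, we see that $S_G(F)(Nq,b+Nu)$ is eventually a
polynomial with constant term
\begin{equation}\label{value}
\Phi(0,\,b_{U_1}+c_1,\ldots,b_{U_l}+c_l),
\end{equation}
which involves neither $q$ nor $u$. Finally, replacing $F$ by $F+rF'$ adds
$Nq\cdot S_G(F')(Nq,b+Nu)$. By what we have just proved, this is eventually a
polynomial with constant term zero.
\end{proof}

By linearity, both lemmas extend to polynomials $F$ with coefficients in any
$\Q$-vector space, such as $A^*(\M_\Gamma)$.

\begin{remark}
The expression \eqref{value} is a polynomial in $b$. So the theorem of
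\cite{PixtonPoly,Spelier} that $\Omega_{g,A,k}$ is polynomial in $A$ and $k$ comes
out as a by-product. We will not need it.
\end{remark}

\section{Comparison with a bundle of rank $g$}\label{comparison}

We now take $r=N\chi$ and $s=k-N$, as in \eqref{idea}. Since
$s\chi-\sum a_i=-r$, the class $C^{N\chi,\,k-N}$ is defined for every $N\geq1$.

\subsection{Large values of $N$}

\begin{lemma}\label{bundle}
If $N>|k|+\sum|a_i|$, then $-R\pi_*\cL$ is the class of a vector bundle of rank
$g$. Consequently, $C^{N\chi,\,k-N}$ vanishes in codimension greater than $g$.
\end{lemma}

\begin{proof}
On the component of a stable curve corresponding to a vertex $v$, the line bundle
$K=\omega_{\log}^{\otimes s}(-\sum a_i[p_i])$ has degree
\[s\chi_v-\sum_{i\text{ at }v}a_i\ \leq\ s+\sum_{i=1}^n|a_i|\ <\ 0,\]
because $s<0$ and $\chi_v\geq1$. Thus $K$ has no nonzero sections. The $r$th power
of a section of a root $L$ is a section of $K$, and the orbifold curve is reduced,
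so $H^0(L)=0$. By cohomology and base change, $R^0\pi_*\cL=0$ and $R^1\pi_*\cL$ is
locally free. Its rank can be computed on the dense open substack of smooth curves.
There $L$ is an ordinary line bundle of degree $-1$, and Riemann--Roch gives
$h^1(L)=g$.
\end{proof}

\subsection{The constant term}

\begin{lemma}\label{constant}
For $N\gg0$, the class $C^{N\chi,\,k-N}$ is a polynomial in $N$ with constant term
$\Omega_{g,A,k}$.
\end{lemma}

\begin{proof}
We compare \eqref{Omega} with Proposition~\ref{graphsum} one graph at a time. Fix
$\Gamma$, and put
\[b=b(k),\qquad u=(-\chi_v)_{v\in V},\qquad F(r,x)=Q_\Gamma(r,\,k-r/\chi,\,x).\]
Then $b_V=0$, $u_V=-\chi$, and $b(k-N)=b+Nu$. By \eqref{weightings}, the classes on
$\M_\Gamma$ that are pushed forward in $\Omega^N_{g,A,k}$ and in $C^{N\chi,\,k-N}$
are, respectively,
\[S_\Gamma(P_\Gamma)(N,\,b)\qquad\text{and}\qquad S_\Gamma(F)(N\chi,\,b+Nu).\]
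Setting $r=0$ in \eqref{P} and \eqref{Q}, and using \eqref{beta}, gives
\[F(0,x)=\prod_v e^{-\frac12k^2\kappa_1(v)}\prod_{i=1}^n e^{\frac12a_i^2\psi_i}
\prod_{e=(h,h')}\frac{1-e^{\frac12x_e^2(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}}
=P_\Gamma(0,x).\]
By Lemma~\ref{direction}, the two classes are therefore eventually polynomial in
$N$, with the same constant term. Summing over the finitely many graphs $\Gamma$
gives the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $d>g$. By Lemma~\ref{constant}, the codimension-$d$ part of $C^{N\chi,\,k-N}$ is
given for large $N$ by a polynomial with coefficients in the $\Q$-vector space
$A^d(\M_{g,n})$, whose constant term is the codimension-$d$ part of
$\Omega_{g,A,k}$. By Lemma~\ref{bundle}, this polynomial vanishes at all large
integers. Hence it is the zero polynomial, and its constant term is zero. \qed

\end{document}
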